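\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,bbm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\newcommand{\pf}{\noindent{\bf Proof.}\ }
\def\qed{\hfill ~\vrule height6pt width6pt depth0pt\par\vspace{3mm}}

\newcommand{\Real}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\dev}{\mathfrak D}
\newcommand{\jet}{\mathfrak J}
\newcommand{\jetd}{\mathbbm d}
\newcommand{\jd}{\mathbbm j}
\newcommand{\Lie}{\mathfrak L}
\newcommand{\frkd}{\mathfrak d}
\newcommand{\frkr}{\mathfrak r}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Id}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\rs}{\rho^{\star}}
\newcommand{\pair}[1]{\langle #1\rangle}
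\newcommand{\sA}{\mathsf A}
\newcommand{\sG}{\mathsf G}
\newcommand{\sI}{\mathsf I}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sK}{\mathsf K}
\newcommand{\sP}{\mathsf P}
\newcommand{\sT}{\mathsf T}
\newcommand{\sW}{\mathsf W}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Rad}{\mathrm{Rad}}
\newcommand{\Quad}{\mathrm{Quad}}

\begin{document}
\title{The Classification of $E$-Courant Algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we classify $E$-Courant algebroids by a relative
cohomology group of degree three, for any vector bundle $E$ and any
anchor. When the anchor attains the identity operator of $E$, we compute
this group in closed form. It follows that every exact $E$-Courant
algebroid is isomorphic to the omni-Lie algebroid, so that all admissible
pairs of Chen, Liu and Sheng are trivial. It also follows that transitive
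$E$-Courant algebroids correspond to quadratic Lie algebroid extensions of
the gauge algebroid, with no Pontryagin obstruction and no \v{S}evera
class. In addition, we list the transitive $E$-Courant algebroids with
isotropic kernel, and we solve the analogue of the exact problem for every
connected irreducible structure group.
\end{abstract}

\tableofcontents

\section{Introduction}

The classification of Courant algebroids \cite{LWX} has advanced by
weakening the hypothesis on the anchor. \v{S}evera \cite{Severa} showed
that the exact ones are classified by $\mathrm H^3(M,\Real)$. The
transitive ones were described by \v{S}evera, Vaisman and Bressler
\cite{Severa,Vaisman,Bressler}, and the regular ones by Chen, Sti\'enon
and Xu \cite{CSX}. In these two cases a Courant algebroid has an
underlying quadratic Lie algebroid. A quadratic Lie algebroid arises in
this way if and only if its first Pontryagin class vanishes, and the
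Courant algebroid can then be twisted by closed $3$-forms.

Two closely related notions allow the pairing to take values in a vector
bundle. The $AV$-Courant algebroids of Li-Bland \cite{LiBland} are
extensions of a Lie algebroid $A$ by the whole of $A^*\otimes V$, and they
are classified by $\mathrm H^3(A,V)$. The $E$-Courant algebroids of Chen,
Liu and Sheng \cite{CLS} have an anchor $\rho$ with values in the gauge
Lie algebroid $\dev E$. They include Courant algebroids, Courant-Jacobi
algebroids \cite{GM}, the omni-Lie algebroid $\dev E\oplus\jet E$
\cite{CL} and the fat algebroids of VB-Courant algebroids \cite{LSW}. By
\cite[Theorem 5.4]{CLS}, exact $E$-Courant algebroids correspond to
equivalence classes of so-called admissible pairs $(\omega,\Theta)$. This
set of classes is shown there to be a point if $E$ is a line bundle. It is
not computed in higher rank, where it is stated that isotropic splittings
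can fail to exist. The classification is still quoted in this form
\cite[Section 8.2]{CDY}, and we know of no classification of transitive or
regular $E$-Courant algebroids for general $E$.

In this paper, we compute the answer in the exact case and then remove the
hypothesis of exactness. We prove that every exact $E$-Courant algebroid,
whatever the rank of $E$, has an isotropic splitting and is isomorphic to
the omni-Lie algebroid (Theorem \ref{thm:exact}). In general, an
$E$-Courant algebroid has an underlying Lie-Rinehart algebra $\sA$, and
the $E$-Courant algebroids with given $\sA$ are classified by means of the
third cohomology of a mapping cone (Theorem \ref{thm:main} and Corollary
\ref{cor:main}). Here the anchor may be singular.

This cohomology becomes explicit if there is an Euler section, for example
a section $e$ with $\rho(e)=\Id_E$. Then an $E$-Courant algebroid is
determined by $\sA$ and one invariant tensor $\sigma$, and there is no
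obstruction to realizing $\sigma$ (Theorem \ref{thm:euler}). This
classifies all transitive $E$-Courant algebroids (Theorem
\ref{thm:transitive}). Those for which $\ker\rho$ is isotropic form
exactly $1$, $4$ or $8$ isomorphism classes, according as $E$ has rank
$1$, rank $2$ or rank at least $3$ (Theorem \ref{thm:eight}). We also
replace $\dev E$ by the Atiyah algebroid of a nontrivial connected
irreducible structure group. Uniqueness in the exact case persists except
for the adjoint representation of a simple Lie algebra, where the
classification is by the \emph{first} cohomology of $M$ (Theorem
\ref{thm:irreducible}). For a singular anchor without an Euler section,
our result is a cohomological classification, and we do not compute the
group further.

Several ingredients come from earlier work. Courant extensions are
modelled on \cite{Bressler}, and the ample algebra on \cite{CSX}. Twisted
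doubles and their $B$-field transformations are those of
\cite{Severa,LiBland}. Insertion of $\Id_E$ as a contracting homotopy for
forms on $\dev E$ is known; see \cite{Rubtsov} and
\cite[Theorem 3.9]{CLS}. Our use of an Euler section is an analogue of
this homotopy inside the $E$-Courant algebroid itself, and it needs no
isotropic splitting.

The sections are arranged as follows. In Section 2 we pass from
$E$-Courant algebroids to Courant extensions. In Section 3 we introduce
the relative cohomology and prove the general classification. In Section 4
we study Euler sections. In Sections 5 and 6 we treat exact and transitive
$E$-Courant algebroids, and in Section 7 irreducible structure groups.

\section{Courant extensions}

Let $E$ be a real vector bundle of rank $r\geq1$ over a connected manifold
$M$, and put $R=C^\infty(M)$. The gauge Lie algebroid $\dev E$ has anchor
$\jd:\dev E\to TM$, with kernel $\gl(E)$. The first jet bundle $\jet E$ is
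regarded as a subbundle of $\Hom(\dev E,E)$ by $\jetd u(\frkd)=\frkd u$,
where $\jetd u$ is the $1$-jet of $u\in\Gamma(E)$. The sections $\jetd u$
generate the $R$-module $\Gamma(\jet E)$. We write $\pair{\cdot,\cdot}$
for twice the pairing $(\cdot,\cdot)_E$ of \cite{CLS}.

\begin{defi}{\rm\cite{CLS}}
An $E$-Courant algebroid is a vector bundle $\K$ with a left Leibniz
bracket on $\Gamma(\K)$, a fibrewise nondegenerate symmetric pairing
$\pair{\cdot,\cdot}:\K\otimes\K\to E$ and a bundle map $\rho:\K\to\dev E$,
such that for all $X,Y,Z\in\Gamma(\K)$:
\begin{itemize}
\item[\rm(EC-1)] $\rho[X,Y]=[\rho(X),\rho(Y)]$;
\item[\rm(EC-2)] $[X,Y]+[Y,X]=\rs\jetd\pair{X,Y}$;
\item[\rm(EC-3)] $\rho(X)\pair{Y,Z}=\pair{[X,Y],Z}+\pair{Y,[X,Z]}$;
\item[\rm(EC-4)] there is a bundle map $\rs:\jet E\to\K$ with
$\pair{\rs\mu,X}=\mu(\rho(X))$;
\item[\rm(EC-5)] $\rho\circ\rs=0$.
\end{itemize}
\end{defi}

Property (EC-3) implies $[X,fY]=f[X,Y]+(\jd\rho(X)f)Y$ for $f\in R$
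\cite[Lemma 2.3]{CLS}. An isomorphism is a vector bundle isomorphism over
the identity of $M$ that preserves the bracket, the pairing and the
anchor. Isomorphisms covering a nontrivial automorphism of $E$ reduce to
these by transport of structure.

Since $\rs$ need not have constant rank, we work with modules.

\begin{defi}
A Lie-Rinehart algebra over $E$ is an $R$-module $\sA$ with a real Lie
bracket and an $R$-linear Lie algebra morphism $\rho:\sA\to\Gamma(\dev E)$
such that
$$[a,fb]=f[a,b]+a(f)b,\qquad\text{where } a(f)=\jd\rho(a)f.$$
Morphisms are $R$-linear and preserve the bracket and $\rho$.
\end{defi}

Let $\Omega^k(\sA)$ be the module of alternating $R$-multilinear maps
$\sA^k\to\Gamma(E)$. It carries the Chevalley-Eilenberg differential
$\dd$, with cohomology $\mathrm H^\bullet(\sA,E)$, and the operators $i_a$
and $\Lie_a=\dd i_a+i_a\dd$. They satisfy $[\Lie_a,i_b]=i_{[a,b]}$ and
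$[\Lie_a,\Lie_b]=\Lie_{[a,b]}$ \cite{Rinehart}. We put
$$
\sG=\ker\rho\subset\sA,\qquad
\sJ=\{\mu\circ\rho~|~\mu\in\Gamma(\jet E)\}\subset\Omega^1(\sA),\qquad
\sW=\Omega^1(\sA)/\sJ,
$$
and write $\overline\xi\in\sW$ for the class of $\xi\in\Omega^1(\sA)$.

The module $\sJ$ is generated by the forms $\dd u$, $u\in\Gamma(E)$. Hence
it is stable under every $\Lie_a$, and
\begin{equation}\label{eq:modJ}
\overline{i_a\dd\xi}=\Lie_a\overline\xi .
\end{equation}
For $u=\xi(a)$ we have $\Lie_{fa}\xi-f\Lie_a\xi=\dd(fu)-f\dd u\in\sJ$. So
the action of $\sA$ on $\sW$ is $R$-linear in $a$, i.e. $\sW$ is a
representation of $\sA$. Elements of $\sJ$ vanish on the ideal $\sG$.
Therefore $w(g)\in\Gamma(E)$ is defined for $w\in\sW$ and $g\in\sG$.

\begin{defi}\label{def:ext}
A Courant extension of $\sA$ is an exact sequence of $R$-modules
$$0\longrightarrow\sJ\longrightarrow\sK\stackrel{\pi}{\longrightarrow}
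\sA\longrightarrow0,$$
with a left Leibniz bracket on $\sK$ and a symmetric $R$-bilinear pairing
$\sK\times\sK\to\Gamma(E)$, such that for all $X,Y,Z\in\sK$, $\mu\in\sJ$
and $f\in R$:
\begin{itemize}
\item[\rm(C1)] $\pi[X,Y]=[\pi X,\pi Y]$ and $[X,fY]=f[X,Y]+(\pi X)(f)Y$;
\item[\rm(C2)] $[X,Y]+[Y,X]=\dd\pair{X,Y}$;
\item[\rm(C3)] $\rho(\pi X)\pair{Y,Z}=\pair{[X,Y],Z}+\pair{Y,[X,Z]}$;
\item[\rm(C4)] $\pair{\mu,X}=\mu(\pi X)$.
\end{itemize}
An equivalence of Courant extensions is an $R$-linear isomorphism that
preserves the bracket and the pairing and induces the identity on $\sJ$
and on $\sA$.
\end{defi}

\begin{pro}\label{pro:ample}
For an $E$-Courant algebroid $\K$, the quotient
$\sA=\Gamma(\K)/\rs\Gamma(\jet E)$ is a Lie-Rinehart algebra over $E$, and
$\Gamma(\K)$ is a Courant extension of $\sA$. Two $E$-Courant algebroids
are isomorphic if and only if their extensions become equivalent under
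some isomorphism of these quotients.
\end{pro}
\pf By (EC-1), (EC-3) and (EC-4), we have
$$
\pair{[X,\rs\mu],Z}=\rho(X)\big(\mu(\rho Z)\big)-\mu([\rho X,\rho Z])
=(\Lie_{\rho X}\mu)(\rho Z).
$$
Since $\Lie_{\rho X}$ preserves $\Gamma(\jet E)$, we get
$[X,\rs\mu]=\rs\Lie_{\rho X}\mu$. Together with (EC-2), this shows that
$\rs\Gamma(\jet E)$ is a two-sided ideal and that the quotient bracket is
skew-symmetric. The anchor descends by (EC-5). By nondegeneracy,
$\rs\mu\mapsto\mu\circ\rho$ is an isomorphism from $\rs\Gamma(\jet E)$ to
$\sJ$. Properties (C1)--(C4) now restate the axioms.

An isomorphism of $E$-Courant algebroids intertwines the maps $\rs$. So it
induces an isomorphism of the quotients, and under this identification it
is an equivalence. The converse is clear. \qed

We call $\sA$ the {\bf ample algebra} of $\K$.

Let $\sK$ be a Courant extension and let $X\in\sK$ satisfy $\pi X\in\sG$.
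By (C4), $X$ is orthogonal to $\sJ$. So there is a form
$X^\flat\in\Omega^1(\sA)$ with $X^\flat(\pi Y)=\pair{X,Y}$. We have
$\mu^\flat=\mu$ for $\mu\in\sJ$. Property (C3), followed by (C2), gives
\begin{equation}\label{eq:flat}
[Y,X]^\flat=\Lie_{\pi Y}X^\flat,\qquad
[X,Y]^\flat=-i_{\pi Y}\dd X^\flat,\qquad\forall~Y\in\sK.
\end{equation}

\begin{defi}
A quadratic structure on $\sA$ is an $R$-linear map $\sigma:\sG\to\sW$
such that
$$
\sigma([a,g])=\Lie_a\sigma(g),\qquad \sigma(g)(h)=\sigma(h)(g),
\qquad\forall~a\in\sA,~g,h\in\sG.
$$
The vector space of quadratic structures is denoted by $\Quad(\sA)$.
\end{defi}

Denote by $\Rad(\sK)$ the radical of the pairing on $\sK$.

\begin{lem}\label{lem:sigma}
The formula $\sigma(\pi X)=\overline{X^\flat}$ defines a quadratic
structure on $\sA$, which depends only on the equivalence class of $\sK$.
The radical is a two-sided ideal, and $\pi$ maps it bijectively onto
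$\ker\sigma$.
\end{lem}
\pf The map $\sigma$ is well defined because $\mu^\flat=\mu$. It is
equivariant by (\ref{eq:flat}), and it is symmetric because the pairing
is. The radical is a left ideal by (C3), hence a two-sided ideal by (C2).

If $X\in\Rad(\sK)$, then $\rho(\pi X)u=\pair{\dd u,X}=0$ for all $u$. Thus
$\pi X\in\sG$ and $X^\flat=0$, so $\pi X\in\ker\sigma$. Conversely, if
$\pi X\in\ker\sigma$, then $X^\flat\in\sJ$ and $X-X^\flat\in\Rad(\sK)$.
Finally, $\Rad(\sK)\cap\sJ=0$ by (C4). \qed

For $x\in M$, define the {\bf rank of $\sK$ at $x$} to be the real
codimension in $\sK$ of
$\{X~|~\pair{X,Y}(x)=0\text{ for all }Y\in\sK\}$.

\begin{pro}\label{pro:recognize}
A Courant extension $\sK$ of $\sA$ comes from an $E$-Courant algebroid
with ample algebra $\sA$ if and only if $\sA$ is finitely generated,
$\sigma$ is injective and $\sK$ has constant rank.
\end{pro}
\pf The conditions are clearly necessary. Assume that they hold. Since
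$\sJ$ is finitely generated, so is $\sK$; let $X_1,\dots,X_m$ be
generators. The rank of $\sK$ at $x$ is the rank at $x$ of the Gram map
$$
\gamma:M\times\Real^m\longrightarrow\Hom(\Real^m,E),\qquad
\gamma(s)(t)=\sum s_it_j\pair{X_i,X_j}.
$$
So $\ker\gamma$ is a subbundle. By Lemma \ref{lem:sigma}, $\Rad(\sK)=0$.
Hence the kernel of $R^m\to\sK$ is $\Gamma(\ker\gamma)$, and
$\sK=\Gamma(\K)$ for $\K=(M\times\Real^m)/\ker\gamma$. The pairing on $\K$
is fibrewise nondegenerate by construction. Take $\rho\circ\pi$ as the
anchor and put $\rs\mu=\mu\circ\rho\in\sJ$. The axioms follow from
Definition \ref{def:ext}. \qed

\begin{rmk}\label{rmk:regular}{\rm
Call $\K$ {\bf regular} if $\rho$ and $\rs$ have constant rank. Then
$\sA=\Gamma(A)$ for the {\bf ample Lie algebroid} $A=\K/\rs(\jet E)$. Its
representation $\rho:A\to\dev E$ is regular, in the sense that $\rho$ and
its adjoint $\jet E\to\Hom(A,E)$ have constant rank.

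Conversely, given a regular representation, $\sG$, $\sJ$ and $\sW$ are the
section spaces of vector bundles $G$, $J$ and $W$. Every Courant extension
of $\Gamma(A)$ is then the section space of a vector bundle, and the proof
of Lemma \ref{lem:sigma} applies in each fibre. So the extension is an
$E$-Courant algebroid if and only if the bundle map $\sigma:G\to W$ is
fibrewise injective.}
\end{rmk}

\section{Relative cohomology and the classification}

Let $C^k(\sA,\sW)$ be the module of alternating $R$-multilinear maps
$\sA^k\to\sW$, with its Chevalley-Eilenberg differential $\delta$. It is
zero for $k<0$. Define
$$
\kappa:\Omega^{k+1}(\sA)\longrightarrow C^k(\sA,\sW),\qquad
(\kappa\omega)(a_1,\dots,a_k)=\overline{\omega(a_1,\dots,a_k,\cdot)}.
$$

\begin{lem}
We have $\kappa\dd=\delta\kappa$.
\end{lem}
\pf In the formula for $\dd\omega(a_0,\dots,a_k,b)$, combine the term
containing $\rho(a_i)$ with the term containing $[a_i,b]$. This gives
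\begin{eqnarray*}
\dd\omega(a_0,\dots,a_k,\cdot)&=&
\sum_i(-1)^i\Lie_{a_i}\big(\omega(\dots\widehat{a_i}\dots,\cdot)\big)
+\sum_{i<j}(-1)^{i+j}
\omega([a_i,a_j],\dots\widehat{a_i}\dots\widehat{a_j}\dots,\cdot)\\
&&+\,(-1)^{k+1}\dd\big(\omega(a_0,\dots,a_k)\big).
\end{eqnarray*}
The last term lies in $\sJ$. \qed

\begin{defi}
The relative cohomology $\HH^\bullet(\sA)$ is the cohomology of the
complex $\Omega^\bullet(\sA)\oplus C^{\bullet-2}(\sA,\sW)$, with
differential $D(\omega,\psi)=(\dd\omega,-\kappa\omega-\delta\psi)$.
\end{defi}

As for any mapping cone, there is an exact sequence
\begin{equation}\label{eq:les}
\mathrm H^2(\sA,E)\longrightarrow\mathrm H^1(\sA,\sW)\longrightarrow
\HH^3(\sA)\longrightarrow\mathrm H^3(\sA,E)\longrightarrow
\mathrm H^2(\sA,\sW).
\end{equation}
A $3$-cocycle is a pair $(H,\phi)\in\Omega^3(\sA)\oplus C^1(\sA,\sW)$ with
$\dd H=0$ and $\delta\phi+\kappa H=0$. Since
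$D(B,\overline\zeta)=D(B+\dd\zeta,0)$, the $3$-coboundaries are the pairs
$(\dd B,-\kappa B)$ with $B\in\Omega^2(\sA)$.

For $H\in\Omega^3(\sA)$, let $\sT_H$ be the module
$\sA\oplus\Omega^1(\sA)$ with
\begin{eqnarray*}
\pair{a+\xi,b+\eta}&=&\xi(b)+\eta(a),\\
{[a+\xi,b+\eta]_H}&=&[a,b]+\Lie_a\eta-i_b\dd\xi+i_bi_aH.
\end{eqnarray*}
The next lemma is standard for Lie algebroids \cite{LiBland}. We check
that it does not require $\sA$ to be projective.

\begin{lem}\label{lem:double}
The module $\sT_H$ satisfies {\rm(C1)--(C3)}. Its Jacobiator on
$a+\xi$, $b+\eta$, $c+\zeta$ is $i_ci_bi_a\dd H$. For $B\in\Omega^2(\sA)$,
the map $e^B(a+\xi)=a+\xi+i_aB$ is an isomorphism $\sT_{H+\dd B}\to\sT_H$.
\end{lem}
\pf Properties (C1)--(C3) follow from the definition of $\Lie_a$ and the
skew-symmetry of $\dd\xi$ and $H$. In the Jacobiator
$[x,[y,z]]-[[x,y],z]-[y,[x,z]]$, the terms without $H$ are
$$
([\Lie_b,i_c]-i_{[b,c]})\dd\xi-([\Lie_a,i_c]-i_{[a,c]})\dd\eta
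+([\Lie_a,\Lie_b]-\Lie_{[a,b]})\zeta=0.
$$
The terms with $H$ are
$$
(\Lie_ai_ci_b-i_ci_{[a,b]}-i_{[a,c]}i_b)H
+(i_c\dd i_b-\Lie_bi_c+i_{[b,c]})i_aH
=i_ci_b(\Lie_a-\dd i_a)H=i_ci_bi_a\dd H.
$$
The last claim follows from
$\Lie_ai_bB-i_b\dd i_aB=i_{[a,b]}B+i_bi_a\dd B$. \qed

For $\phi\in C^1(\sA,\sW)$, put
$$
\sK(H,\phi)=\{a+\xi\in\sT_H~|~\overline\xi=\phi(a)\}.
$$
Take $a+\xi$ and $b+\eta$ in this submodule. By (\ref{eq:modJ}), the form
part of their bracket has class
$\Lie_a\phi(b)-\Lie_b\phi(a)+\kappa H(a,b)$. Thus $\sK(H,\phi)$ is closed
under the bracket if and only if $\delta\phi+\kappa H=0$. By Lemma
\ref{lem:double}, it is a Courant extension of $\sA$ if and only if
$(H,\phi)$ is a $3$-cocycle. Its quadratic structure is
\begin{equation}\label{eq:sigmac}
\sigma_c(g)=\phi(g)+\overline{\big(b\mapsto\phi(b)(g)\big)},\qquad g\in\sG.
\end{equation}
This vanishes for coboundaries, so it depends only on the class
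$c=[H,\phi]\in\HH^3(\sA)$.

\begin{defi}
A polarization of a Courant extension $\sK$ is an $R$-linear map
$\sK\to\Omega^1(\sA)$, $X\mapsto\xi_X$, such that
$$
\xi_\mu=\mu,\qquad \xi_X(\pi Y)+\xi_Y(\pi X)=\pair{X,Y},
\qquad\forall~\mu\in\sJ,~X,Y\in\sK.
$$
\end{defi}

\begin{pro}\label{pro:pol}
Given a polarization, there is a unique $3$-cocycle $(H,\phi)$ such that
$\iota(X)=\pi X+\xi_X$ is an equivalence $\sK\to\sK(H,\phi)$. It is given
by $\phi(\pi X)=\overline{\xi_X}$ and
\begin{equation}\label{eq:H}
i_{\pi Y}i_{\pi X}H=\xi_{[X,Y]}-\Lie_{\pi X}\xi_Y+i_{\pi Y}\dd\xi_X .
\end{equation}
Its class in $\HH^3(\sA)$ does not depend on the polarization.
\end{pro}
\pf The map $\iota$ preserves the pairing and induces the identity on
$\sJ$ and $\sA$. The right hand side of (\ref{eq:H}) is
$T(X,Y)=\iota[X,Y]-[\iota X,\iota Y]_0$. Both $\sK$ and $\sT_0$ satisfy
(C2) and (C3). Hence $T(X,Y)(\pi Z)$ is skew-symmetric in $X,Y$ and in
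$Y,Z$. It is $R$-linear in $Z$ and vanishes for $Z\in\sJ$, so by
skew-symmetry the same holds in each argument. Therefore (\ref{eq:H})
defines a form $H\in\Omega^3(\sA)$.

Now $\iota$ is a bracket-preserving bijection onto $\sK(H,\phi)$. So this
submodule is a Courant extension, and $(H,\phi)$ is a cocycle. Uniqueness
is clear.

If $\xi'$ is a second polarization, then $\xi_X-\xi'_X=i_{\pi X}B$ for
some $B\in\Omega^2(\sA)$. Thus $\iota=e^B\circ\iota'$, and Lemma
\ref{lem:double} gives $(H',\phi')=(H+\dd B,\phi-\kappa B)$. \qed

A {\bf presentation} of $\sA$ is a surjective morphism $p:\sP\to\sA$ of
Lie-Rinehart algebras over $E$, where $\sP$ is a projective $R$-module. If
$\sA$ is projective, one may take $\sP=\sA$. In all cases there is a
canonical presentation, namely the free module $R\otimes_\Real\sA$ with
$p(f\otimes a)=fa$, anchor $\rho\circ p$ and bracket
$$
[f\otimes a,f'\otimes b]=ff'\otimes[a,b]+fa(f')\otimes b-f'b(f)\otimes a .
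$$
Its forms are the Chevalley-Eilenberg cochains of the real Lie algebra
$\sA$ with values in $\Gamma(E)$.

\begin{thm}\label{thm:main}
Let $\sA$ be any Lie-Rinehart algebra over $E$, and let $p:\sP\to\sA$ be a
presentation. The equivalence classes of Courant extensions of $\sA$ are
in bijection with the vector space
$$\{c\in\HH^3(\sP)~|~\sigma_c\text{ vanishes on }\ker p\}.$$
The class $c=[H,\phi]$ corresponds to the quotient of $\sK(H,\phi)$ by the
part of its radical that lies over $\ker p$. In particular, if $\sA$ is
projective, its Courant extensions are classified by $\HH^3(\sA)$.
\end{thm}
\pf There are three steps. In Step 1 we classify the extensions of $\sP$.
In Step 2 we pull extensions back along $p$, and in Step 3 we descend
them.

{\bf Step 1.} Let $\sK$ be a Courant extension of $\sP$. By projectivity,
$\pi$ has an $R$-linear section $s$. For $X=s(a)+\mu$ with $\mu\in\sJ$,
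put
$$\xi_X=\mu+\tfrac12\pair{s(a),s(\cdot)}.$$
By (C4), this is a polarization. So Proposition \ref{pro:pol} assigns to
$\sK$ a class in $\HH^3(\sP)$. An equivalence transports polarizations,
hence equivalent extensions have the same class.

The extension $\sK(H,\phi)$ has the polarization $a+\xi\mapsto\xi$, whose
cocycle is $(H,\phi)$. So every class occurs. Finally, $e^B$ is an
equivalence $\sK(H+\dd B,\phi-\kappa B)\to\sK(H,\phi)$. So extensions with
the same class are equivalent.

{\bf Step 2.} Put $\sI=\ker p$; it is an ideal on which $\rho$ vanishes.
The pullback $p^*$ of forms is injective and commutes with $\dd$. Hence it
identifies the modules $\sJ$ of $\sA$ and $\sP$. For a Courant extension
$\sK$ of $\sA$, let
$$p^*\sK=\{(X,a)\in\sK\oplus\sP~|~\pi X=p(a)\},$$
with the componentwise bracket and the pairing of $\sK$. This is a Courant
extension of $\sP$. Its radical contains $0\oplus\sI$, so its quadratic
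structure vanishes on $\sI$ by Lemma \ref{lem:sigma}.

{\bf Step 3.} Conversely, let $\sK'$ be a Courant extension of $\sP$ whose
quadratic structure vanishes on $\sI$. By Lemma \ref{lem:sigma},
$\widetilde\sI=\Rad(\sK')\cap\pi^{-1}(\sI)$ is a submodule and a two-sided
ideal, and $\pi$ maps it bijectively onto $\sI$. The bracket and the
pairing therefore descend to $\sK'/\widetilde\sI$, which is a Courant
extension of $\sA$. The map $X\mapsto(X+\widetilde\sI,\pi X)$ is an
equivalence $\sK'\to p^*(\sK'/\widetilde\sI)$. If $\sK'=p^*\sK$, then
$\widetilde\sI=0\oplus\sI$ and $\sK'/\widetilde\sI=\sK$. Both
constructions respect equivalences, so they are inverse bijections on
equivalence classes. Step 1 completes the proof. \qed

\begin{cor}\label{cor:main}
\begin{itemize}
\item[\rm(1)] Isomorphism classes of $E$-Courant algebroids correspond
bijectively to isomorphism classes of pairs $(\sA,c)$. Here $\sA$ is a
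Lie-Rinehart algebra over $E$, finitely generated as an $R$-module, and
$c=[H,\phi]\in\HH^3(R\otimes_\Real\sA)$ is such that
$\ker\sigma_c=\ker p$ and $\sK(H,\phi)$ has constant rank.
\item[\rm(2)] Isomorphism classes of regular $E$-Courant algebroids
correspond bijectively to isomorphism classes of triples $(A,\rho,c)$.
Here $\rho$ is a regular representation of a Lie algebroid $A$ on $E$, and
$c\in\HH^3(\Gamma(A))$ is such that $\sigma_c:G\to W$ is fibrewise
injective.
\end{itemize}
\end{cor}
\pf The quotient in Theorem \ref{thm:main} has the same rank as
$\sK(H,\phi)$ at each point. By Lemma \ref{lem:sigma}, its radical
vanishes if and only if $\ker\sigma_c=\ker p$. So (1) follows from
Propositions \ref{pro:ample} and \ref{pro:recognize}. For (2), take
$\sP=\Gamma(A)$ and use Remark \ref{rmk:regular}. \qed

For ordinary regular Courant algebroids, part (2) is another form of the
classification in \cite{CSX}. For singular anchors, the passage to a
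presentation cannot be omitted, as the next example shows.

\begin{ex}{\rm
Let $M=\Real^3$, with coordinates $(x,y,t)$, and let $E=M\times\Real$.
Regard Minkowski space $\Real^{1,2}$ as an abelian quadratic Lie algebra.
The vector $v=(x^2+y^2,x^2-y^2,2xy)$ is null. Hence
$k\mapsto\pair{k,v}\partial_t$ is an action with coisotropic stabilizers.
By \cite{LM}, such an action is the anchor of a Courant algebroid
structure on $M\times\Real^{1,2}$. Here $\sJ=Rv$.

A polarization would have the form $\xi_X(\pi Y)=\pair{PX,Y}$, for a
bundle endomorphism $P$ with $Pv=v$ and $P^{\mathrm t}v=0$. Approaching
the origin along rays, we see that $P(0)$ fixes every null vector and that
$P(0)^{\mathrm t}$ kills every null vector. This is impossible, because
the null vectors span $\Real^{1,2}$. So this extension is not equivalent
to any $\sK(H,\phi)$ built on $\sA$ itself.}
\end{ex}

\section{Euler sections}

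In this section, $\sA$ is not assumed to be projective.

\begin{defi}
An Euler section of $\sA$ is an element $e\in\sA$ such that $S=\rho(e)$ is
an invertible section of $\gl(E)$ which commutes with $\rho(a)$ for all
$a\in\sA$.
\end{defi}

The basic case is $S=\Id_E$. Another is multiplication by $\sqrt{-1}$,
when $E$ is a complex vector bundle and all $\rho(a)$ are complex linear.

Let $e$ be an Euler section. Then $e(f)=0$ for $f\in R$, and
$[e,a]\in\sG$ for $a\in\sA$. The operators $S^{\pm1}$ act on forms by
composition, and they commute with $\dd$, $i_a$ and $\Lie_a$. Hence they
preserve $\sJ$ and act on $\sW$. Since $\Lie_e(f\dd u)=f\dd(Su)$, we have
\begin{equation}\label{eq:Le}
\Lie_e\mu=S\mu,\qquad\forall~\mu\in\sJ.
\end{equation}

\begin{lem}\label{lem:euler}
Let $\sK$ be a Courant extension of $\sA$ with quadratic structure
$\sigma$, and let $\hat e\in\sK$ be a lift of an Euler section $e$. Then
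$$\xi_X=S^{-1}[\hat e,X]^\flat$$
is a polarization. Its cocycle is $(0,\phi_\sigma)$, where
$\phi_\sigma(a)=S^{-1}\sigma([e,a])$.
\end{lem}
\pf Put $N=[\hat e,\cdot]$. By (C1), $N$ is $R$-linear and
$\pi NX=[e,\pi X]\in\sG$. So $\xi_X$ is defined and is $R$-linear in $X$.
By (\ref{eq:flat}) and (\ref{eq:Le}), $\xi_\mu=\mu$ for $\mu\in\sJ$. By
(C3),
$$\pair{NX,Y}+\pair{X,NY}=S\pair{X,Y}.$$
Thus $\xi$ is a polarization. The Leibniz identity says that $N$ is a
derivation of the bracket. So (\ref{eq:flat}) gives
$$
(N[X,Y])^\flat=[X,NY]^\flat+[NX,Y]^\flat
=\Lie_{\pi X}(NY)^\flat-i_{\pi Y}\dd(NX)^\flat .
$$
Applying $S^{-1}$ and comparing with (\ref{eq:H}), we get $H=0$. Finally,
$\overline{\xi_X}=S^{-1}\sigma(\pi NX)=\phi_\sigma(\pi X)$. \qed

\begin{thm}\label{thm:euler}
If $\sA$ has an Euler section, then $\sK\mapsto\sigma$ is a bijection from
the set of equivalence classes of Courant extensions of $\sA$ to
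$\Quad(\sA)$. The extension corresponding to $\sigma$ is the subalgebra
\begin{equation}\label{eq:model}
\sK_\sigma=\{a+\xi~|~\overline\xi=S^{-1}\sigma([e,a])\}
\end{equation}
of the untwisted double $\sT_0$.
\end{thm}
\pf By Lemma \ref{lem:euler} and Proposition \ref{pro:pol}, an extension
with quadratic structure $\sigma$ is equivalent to
$\sK_\sigma=\sK(0,\phi_\sigma)$. This proves injectivity.

Now let $\sigma\in\Quad(\sA)$ be arbitrary. The map $\phi_\sigma$ is
$R$-linear. By the Jacobi identity and the equivariance of $\sigma$,
$$
\phi_\sigma([a,b])=S^{-1}\sigma\big([a,[e,b]]-[b,[e,a]]\big)
=\Lie_a\phi_\sigma(b)-\Lie_b\phi_\sigma(a).
$$
So $(0,\phi_\sigma)$ is a cocycle, and $\sK_\sigma$ is a Courant
extension. We compute its quadratic structure by (\ref{eq:sigmac}). Let
$g\in\sG$ and $\sigma(g)=\overline\zeta$. By equivariance,
$\phi_\sigma(g)$ is the class of the form
$$b\longmapsto S^{-1}(\Lie_e\zeta)(b)=\zeta(b)-S^{-1}\zeta([e,b]).$$
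Since $[e,b]\in\sG$, the symmetry of $\sigma$ gives
$$
\phi_\sigma(b)(g)=S^{-1}\sigma([e,b])(g)=S^{-1}\sigma(g)([e,b])
=S^{-1}\zeta([e,b]).
$$
The sum of these two expressions is $\zeta(b)$. Hence the quadratic
structure of $\sK_\sigma$ is $\sigma$, which proves surjectivity. \qed

\begin{rmk}{\rm
Both halves of the theorem fail without an Euler section, already for
ordinary Courant algebroids. Injectivity fails because of the \v{S}evera
class \cite{Severa}, and surjectivity because of the first Pontryagin
class \cite{Bressler,CSX}.}
\end{rmk}

\begin{pro}\label{pro:gauge}
If $e$ is an Euler section, the group of self-equivalences of any Courant
extension of $\sA$ is isomorphic to $\{\lambda\in\sJ~|~\lambda(e)=0\}$.
The element $\lambda$ acts by $X\mapsto X+i_{\pi X}\dd\lambda$.
\end{pro}
\pf We may take the extension to be $\sK_\sigma$. A self-equivalence
preserves the pairing, so it is the restriction of $e^B$ for some
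$B\in\Omega^2(\sA)$ with $i_aB\in\sJ$ for all $a$. By Lemma
\ref{lem:double}, such a map preserves the bracket if and only if
$\dd B=0$.

The form $B$ vanishes when one argument lies in $\sG$, so $\Lie_eB=SB$. If
$\dd B=0$, it follows that $B=\dd\lambda$ for $\lambda=S^{-1}i_eB\in\sJ$,
and $\lambda(e)=0$. Conversely, let $\lambda\in\sJ$ satisfy
$\lambda(e)=0$. Then $i_a\dd\lambda\in\sJ$ by (\ref{eq:modJ}), and
$i_e\dd\lambda=S\lambda$ by (\ref{eq:Le}). \qed

\section{Exact $E$-Courant algebroids}

Following \cite{CLS}, we call $\K$ {\bf exact} if the sequence
$$
0\longrightarrow\jet E\stackrel{\rs}{\longrightarrow}\K
\stackrel{\rho}{\longrightarrow}\dev E\longrightarrow0
$$
is exact. In this case $\sA=\Gamma(\dev E)$, $\sJ=\Gamma(\jet E)$ and
$\sG=0$. The extension $\sK(0,0)$ is the section space of the omni-Lie
algebroid $\dev E\oplus\jet E$ of \cite{CL}.

\begin{thm}\label{thm:exact}
Every exact $E$-Courant algebroid $\K$ is isomorphic to the omni-Lie
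algebroid. More precisely, if $\hat e\in\Gamma(\K)$ is any section with
$\rho(\hat e)=\Id_E$, then
$$F(X)=\rho(X)+(\rs)^{-1}[\hat e,X]$$
is an isomorphism $\K\to\dev E\oplus\jet E$. The kernel of the bundle map
$[\hat e,\cdot]$ is an isotropic complement of $\rs(\jet E)$, and it is
closed under the bracket.
\end{thm}
\pf The section $\Id_E$ is an Euler section, and $\sigma=0$ because
$\sG=0$. By Lemma \ref{lem:euler} and Proposition \ref{pro:pol},
$X\mapsto\rho(X)+[\hat e,X]^\flat$ is an equivalence onto $\sK(0,0)$.
Since $[\hat e,X]$ is a section of $\ker\rho=\rs(\jet E)$, this map is
$F$. The kernel of $[\hat e,\cdot]$ is $F^{-1}(\dev E)$. \qed

Thus isotropic splittings exist in every rank, contrary to the statement
at the beginning of \cite[Section 5]{CLS}.

Recall that an admissible pair $(\omega,\Theta)$ describes an exact
$E$-Courant algebroid structure on $\dev E\oplus\jet E$. One adds
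$\omega(\frkd\otimes\frkr)$ to the standard pairing $(\cdot,\cdot)_E$ and
$\Theta(\frkd\otimes\frkr)$ to the standard bracket
\cite[Theorem 5.4]{CLS}.

\begin{cor}
Every admissible pair is equivalent to $(0,0)$. Explicitly, the bundle map
$b:\dev E\to\jet E$ given by $b(\frkd)=\Theta(\Id_E\otimes\frkd)$
satisfies
\begin{eqnarray*}
\omega(\frkd\otimes\frkr)&=&
\tfrac12\big(b(\frkd)(\frkr)+b(\frkr)(\frkd)\big),\\
\Theta(\frkd\otimes\frkr)&=&\Lie_\frkd b(\frkr)-\Lie_\frkr b(\frkd)
+\jetd\big(b(\frkd)(\frkr)\big)-b([\frkd,\frkr]).
\end{eqnarray*}
\end{cor}
\pf Take $\hat e=\Id_E$ in Theorem \ref{thm:exact}. Then
$[\hat e,\frkd+\mu]=\mu+b(\frkd)$, so $F(\frkd+\mu)=\frkd+\mu+b(\frkd)$.
The two formulas say that $F$ preserves the pairing and the bracket of
$\frkd$ and $\frkr$. \qed

Isotropic splittings can indeed fail to exist if the anchor is not
surjective.

\begin{ex}{\rm
Let $M$ be a point, $E=\Real v\oplus\Real w$ and $\sA=\Real a$, with
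$\rho(a)v=w$ and $\rho(a)w=0$. Then $\Omega^1(\sA)=E$, $\sJ=\Real w$ and
$\sG=0$. The cocycle $H=0$, $\phi(a)=\overline v$ gives a two-dimensional
$E$-Courant algebroid with $\ker\rho=\rs(\jet E)$. Every lift $X=a+v+tw$
of $a$ satisfies $\pair{X,X}=2v+2tw\neq0$.}
\end{ex}

\section{Transitive $E$-Courant algebroids}

We call $\K$ {\bf transitive} if $\rho:\K\to\dev E$ is surjective. Then
$\rs$ is injective and $\K$ is regular.

\begin{defi}
A quadratic extension of $\dev E$ is an exact sequence of Lie algebroids
over $M$,
$$0\longrightarrow G\longrightarrow A\stackrel{\rho}{\longrightarrow}
\dev E\longrightarrow0,$$
together with a fibrewise injective quadratic structure
$\sigma:G\to W=\Hom(A,E)/\jet E$. An isomorphism of quadratic extensions
is a Lie algebroid isomorphism over the identity of $M$ that intertwines
$\rho$ and $\sigma$.
\end{defi}

\begin{thm}\label{thm:transitive}
The assignment $\K\mapsto(A,\rho,\sigma)$ is a bijection from the
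isomorphism classes of transitive $E$-Courant algebroids to the
isomorphism classes of quadratic extensions of $\dev E$. Its inverse is
given by {\rm(\ref{eq:model})}, for any $e\in\Gamma(A)$ with
$\rho(e)=\Id_E$. Moreover, the automorphisms of $\K$ covering $\Id_E$ form
a group $\Aut_0(\K)$ that fits into an exact sequence
$$
0\longrightarrow\Gamma(\Hom(TM,E))\longrightarrow\Aut_0(\K)
\longrightarrow\Aut(A,\rho,\sigma)\longrightarrow1.
$$
\end{thm}
\pf Any lift $e$ of $\Id_E$ is an Euler section. So the first two claims
follow from Theorem \ref{thm:euler}, Proposition \ref{pro:ample} and
Remark \ref{rmk:regular}.

Let $\psi\in\Aut(A,\rho,\sigma)$. Replacing $\pi$ by $\psi\circ\pi$ gives
a Courant extension with the same quadratic structure. It is equivalent to
the original one by Theorem \ref{thm:euler}, so $\psi$ lifts to $\K$. The
kernel of $\Aut_0(\K)\to\Aut(A,\rho,\sigma)$ consists of the
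self-equivalences. By Proposition \ref{pro:gauge}, it is
$\{\lambda\in\Gamma(\jet E)~|~\lambda(\Id_E)=0\}=\Gamma(\Hom(TM,E))$. \qed

If $E$ is a line bundle, then $\jet E=\Hom(\dev E,E)$ and $W=\Hom(G,E)$.
So $\sigma$ is an $A$-invariant nondegenerate symmetric $E$-valued form on
$G$. This is the datum of \v{S}evera and Bressler, but now every such
datum is realized, and in only one way.

In any rank, $\sigma$ is determined by finite-dimensional data at one
point. Fix $x\in M$, and put $A_0=\ker(\jd\circ\rho)$, $\g=(A_0)_x$ and
$V=E_x$. The Lie algebra $\g$ is a Lie-Rinehart algebra over $V$, with a
point as base manifold.

\begin{pro}
Let $\rho:A\to\dev E$ be a surjective representation. There is an action
of $\pi_1(M,x)$ on the finite-dimensional space $\Quad(\g)$ such that
evaluation at $x$ is an isomorphism
$$\Quad(\Gamma(A))\cong\Quad(\g)^{\pi_1(M,x)}.$$
A quadratic structure is fibrewise injective if and only if it is
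injective at $x$.
\end{pro}
\pf Since $\Hom(TM,E)\subset\jet E$, restriction to $A_0$ identifies $W$
with $\Hom(A_0,E)/E$. Let $\mathcal Q\subset\Hom(G,W)$ consist of the
symmetric $A_0$-equivariant maps. Then $\mathcal Q_x=\Quad(\g)$.

Choose a splitting $s:TM\to A$ of $\jd\circ\rho$. The action of $s(TM)$
defines connections on $A_0$, $E$, $G$ and $W$. The actions of $A_0$ on
$G$ and $W$, and the evaluation $W\otimes G\to E$, are parallel for these
connections. Hence $\mathcal Q$ is a parallel subbundle. The curvature
acts through $A_0$, so $\mathcal Q$ is flat. Since $A=A_0\oplus s(TM)$,
the quadratic structures are precisely the parallel sections of
$\mathcal Q$. Both claims follow. \qed

For a line bundle, a transitive $E$-Courant algebroid is exact if and only
if $\ker\rho$ is isotropic. In higher rank the second condition is weaker,
and we now find all its solutions. Let $B$ be a subbundle with
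$$\jet E\subset B\subset\Hom(\dev E,E),$$
such that $\Gamma(B)$ is stable under $\Lie_\frkd$ for all
$\frkd\in\Gamma(\dev E)$. By (\ref{eq:modJ}), the sections of
$\mathcal E_B=\dev E\oplus B$ form a subalgebra of the untwisted double of
$\Gamma(\dev E)$. The pairing on $\mathcal E_B$ is nondegenerate because
$B\supset\jet E$. So $\mathcal E_B$ is a transitive $E$-Courant algebroid,
and the kernel $B$ of its anchor is isotropic.

\begin{thm}\label{thm:eight}
Every transitive $E$-Courant algebroid with isotropic $\ker\rho$ is
isomorphic to $\mathcal E_B$ for a unique $B$, and it is determined up to
isomorphism by its rank. The possible values of
$\mathrm{rank}\,B-\mathrm{rank}\,\jet E$ are $0$ if $r=1$, and $0,2,4,6$
if $r=2$. If $r\geq3$, they are the eight sums of subsets of
$$\Big\{r,\quad\tfrac12r(r+1)(r-2),\quad\tfrac12r(r-1)(r+2)\Big\}.$$
\end{thm}
\pf Since $\ker\rho$ is isotropic, the form $X^\flat$ factors through
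$\rho$ for every $X\in\ker\rho$. So we may view $\flat$ as a bundle map
$\ker\rho\to\Hom(\dev E,E)$. It is injective by nondegeneracy. Its image
$B$ contains $\jet E$, and $\Gamma(B)$ is stable under every $\Lie_\frkd$
by (\ref{eq:flat}).

Choose $\hat e$ with $\rho(\hat e)=\Id_E$, and define
$$F:\K\longrightarrow\mathcal E_B,\qquad F(X)=\rho(X)+[\hat e,X]^\flat.$$
For $X\in\Gamma(\ker\rho)$, we have
$[\hat e,X]^\flat=\Lie_{\Id_E}X^\flat=X^\flat$. Hence $F$ is bijective.
The pullback of forms from $\dev E$ to $A$ is injective and commutes with
the Cartan calculus. So Lemma \ref{lem:euler} shows that $F$ preserves the
pairing and the bracket.

It remains to list the subbundles $B$. The quotient
$\Hom(\dev E,E)/\jet E=\Hom(\gl(E),E)/E$ is associated to the frame bundle
of $E$ and the $\mathrm{GL}(V)$-module
$U=(V^*\otimes V\otimes V)/V$, where $V=\Real^r$. The sections of $\gl(E)$
act on it pointwise in the natural way. So each fibre of $B/\jet E$ is a
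$\gl(V)$-submodule of $U$.

If $r=1$, then $U=0$. If $r\geq2$, Pieri's rule \cite[\S15.3]{FH} gives
$$V^*\otimes S^2V=V\oplus U_+,\qquad V^*\otimes\wedge^2V=V\oplus U_-.$$
The traceless parts have dimensions $u_+=\frac12r(r-1)(r+2)$ and
$u_-=\frac12r(r+1)(r-2)$, and they are absolutely irreducible when
nonzero. By complete reducibility, $U\cong V\oplus U_-\oplus U_+$.

For $r=2$, the nonzero summands have dimensions $2$ and $4$. For $r\geq3$,
we have $r<u_-$ and $u_-+r<u_-+r^2=u_+$. In both cases the summands are
pairwise non-isomorphic, so every submodule is a sum of some of them.
Moreover, different sums have different dimensions. Thus $B/\jet E$ is the
bundle associated to the unique submodule of the given dimension.
Conversely, each of these submodules is $\mathrm{GL}(V)$-invariant, so its
associated bundle is stable under $\dev E$. \qed

\section{Irreducible structure groups}

In this section we ask how far Theorem \ref{thm:exact} depends on the
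structure group being the full linear group. Let
$\mathbf G\subset\mathrm{GL}(V)$ be a connected Lie subgroup, with Lie
algebra $\g$. Let $Q\to M$ be a principal $\mathbf G$-bundle and
$E=Q\times_{\mathbf G}V$. The Atiyah algebroid $A=TQ/\mathbf G$ is a Lie
subalgebroid of $\dev E$, with isotropy bundle
$A_0=Q\times_{\mathbf G}\g$.

\begin{defi}
An $E$-Courant algebroid $\K$ is $A$-exact if $\rho(\K)=A$ and
$\ker\rho=\rs(\jet E)$.
\end{defi}

We use the following spectral sequence \cite[Section 7.4]{Mackenzie}. For
any representation $U$ of the transitive Lie algebroid $A$, the fibrewise
Lie algebra cohomology $\mathrm H^q(A_0,U)$ is a flat vector bundle, and
\begin{equation}\label{eq:ss}
E_2^{p,q}=\mathrm H^p\big(M,\mathrm H^q(A_0,U)\big)\Longrightarrow
\mathrm H^{p+q}(A,U).
\end{equation}
We also use Whitehead's vanishing theorems for a semisimple Lie algebra
$\g$. The group $\mathrm H^1(\g,U)$ vanishes for every finite-dimensional
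module $U$, and $\mathrm H^\bullet(\g,U)=0$ if $U$ is irreducible and
nontrivial.

\begin{thm}\label{thm:irreducible}
Assume that $\mathbf G$ acts irreducibly on $V$. Then the isomorphism
classes of $A$-exact $E$-Courant algebroids are in bijection with
\begin{itemize}
\item[\rm(1)] $\mathrm H^3(M,\Real)$, if $\g=0$;
\item[\rm(2)] $\mathrm H^1(M,\Real)\otimes\Hom_\g(\g,\g)$, if $\g$ is
simple and $V$ is its adjoint representation;
\item[\rm(3)] a single point, in all other cases.
\end{itemize}
\end{thm}
\pf The inclusion $A\to\dev E$ is a regular representation with $G=0$. By
Remark \ref{rmk:regular}, the $A$-exact $E$-Courant algebroids are the
Courant extensions of $\Gamma(A)$. Since $\rho$ is injective on $A$, every
isomorphism between them is an equivalence. By Theorem \ref{thm:main}, we
have to compute $\HH^3(\Gamma(A))$.

If $\g=0$, then $V=\Real$, $A=TM$ and $W=0$. This gives (1), which is
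\v{S}evera's theorem. From now on let $\g\neq0$. Having a faithful
irreducible representation, $\g$ is reductive
\cite[Chapter I, \S6.4]{Bourbaki}.

Suppose that $\g$ has a central element $z\neq0$. It acts invertibly on
$V$ by Schur's lemma. It is fixed by the connected group $\mathbf G$, so
it defines a section of $A_0$ which is central in $\Gamma(A)$. This is an
Euler section. Since $G=0$, Theorem \ref{thm:euler} shows that there is
exactly one class.

Suppose now that $\g$ is semisimple. Then $\mathrm H^\bullet(\g,V)=0$, so
$\mathrm H^\bullet(A,E)=0$ by (\ref{eq:ss}). By (\ref{eq:les}),
$$\HH^3(\Gamma(A))\cong\mathrm H^1(A,W).$$
Restriction to $A_0$ identifies $W$ with the bundle associated to
$\Hom(\g,V)/V$. Since $\mathrm H^1(A_0,W)=0$, the spectral sequence gives
$\mathrm H^1(A,W)\cong\mathrm H^1(M,\mathrm H^0(A_0,W))$. By complete
reducibility and $V^\g=0$, the invariants of $\Hom(\g,V)/V$ are
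$\Hom_\g(\g,V)$. The connected group $\mathbf G$ acts trivially on this
space, so the flat bundle $\mathrm H^0(A_0,W)$ is trivial. Therefore
$$\HH^3(\Gamma(A))\cong\mathrm H^1(M,\Real)\otimes\Hom_\g(\g,V).$$
If $\Hom_\g(\g,V)\neq0$, then $V$ is isomorphic to a simple ideal of $\g$.
The other simple ideals act trivially on $V$, so there are none, because
$V$ is faithful. This proves (2) and (3). \qed

\begin{ex}{\rm
Let $E$ be an oriented Euclidean vector bundle of rank $3$, and let
$\mathbf G=\mathrm{SO}(3)$. Then $E\cong A_0$, and the $A$-exact
$E$-Courant algebroids are classified by $\mathrm H^1(M,\Real)$. Choose a
connection form $\vartheta:A\to A_0\cong E$. The algebroid corresponding
to a closed $1$-form $\alpha$ on $M$ is
$$
\{a+\alpha(\jd a)\,\vartheta+\mu~|~a\in A,~\mu\in\jet E\}
\subset A\oplus\Hom(A,E),
$$
with the untwisted bracket. For a Hermitian vector bundle and
$\mathbf G=\mathrm U(n)$, there is only one $A$-exact $E$-Courant
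algebroid, whatever the topology of $M$.}
\end{ex}

\end{document}
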